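\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ou}{\overline{u}}
\newcommand{\uu}{\underline{u}}

\begin{document}

\title[Singular solutions of the Keller--Segel equation]{Oscillating singular solutions of the Keller--Segel equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonheure, Casteras and F\"oldes proved that, on every ball in dimension $N\geq3$ and for every large $i$, the Neumann problem for $-\Delta u+u=\lambda e^u$ has, for some $\lambda>0$, a singular radial solution that crosses the upper constant equilibrium exactly $i$ times. We give a short, self-contained proof. A rescaling turns the limit $\lambda\to0$, which is the hard part of the original argument, into continuous dependence on a parameter. A single Lyapunov estimate gives this continuity, the existence and uniqueness of the singular solution, and the convergence of regular solutions to it. We also obtain the leading asymptotics of its critical points as $\lambda\to0$.
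\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary construction of singular radial solutions, with a prescribed number of oscillations, of the problem
\begin{equation}\label{KS}
\left\{
\begin{aligned}
-\Delta u+u&=\lambda e^u &\qquad&\text{in } B_R\setminus\{0\},\\
u&>0 &&\text{in } B_R\setminus\{0\},\\
\partial_\nu u&=0 &&\text{on }\partial B_R.
\end{aligned}
\right.
\end{equation}
Here $B_R=\{|x|<R\}\subset\R^N$ is a given ball, $N\geq3$, and $\lambda>0$ is to be chosen.

The equation describes steady states of the chemotaxis model of Keller and Segel \cite{KS}. For $\lambda<1/e$ its constant solutions are the two roots $0<\uu_\lambda<1<\ou_\lambda$ of $\lambda e^u=u$. Bonheure, Casteras and Noris \cite{BCN} found branches of regular radial solutions bifurcating from $\ou_\lambda$, and singular solutions arise as limits when $u(0)\to\infty$ along a branch. For supercritical Dirichlet problems this picture goes back to Joseph and Lundgren \cite{JL}, see also Merle and Peletier \cite{MP}. Miyamoto \cite{M} established it for the Neumann problem $-\Delta u=\lambda(u^p-u)$, where a dilation exchanges $\lambda$ for the radius. No dilation removes $\lambda$ from \eqref{KS}, so one has to follow the singular solution as $\lambda$ varies.

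This was done by Bonheure, Casteras and F\"oldes \cite{BCF}, to whom the two theorems below are due. Throughout, $\Delta u=u''+\frac{N-1}{r}u'$, and as in \cite{BCF} we put
\[
\lambda_3^*=0.16,\qquad \lambda_4^*=0.35,\qquad \lambda_5^*=0.36,\qquad \lambda_N^*=1/e\quad\text{for }N\geq6.
\]
The first theorem, \cite[Theorem 1.2]{BCF}, concerns the equation
\begin{equation}\label{ode}
-\Delta u+u=\lambda e^u\qquad\text{on }(0,\infty).
\end{equation}

\begin{thm}\label{thm:sing}
Let $N\geq3$ and $\lambda>0$.
\begin{itemize}
\item[(i)] Equation \eqref{ode} has exactly one solution $U^*_\lambda$ such that $U_\lambda^*(r)=-2\ln r+O(1)$ as $r\to0$. For every $\delta\in(0,1)$,
\[
U^*_\lambda(r)=-2\ln r+\ln\frac{2(N-2)}{\lambda}+O(r^{2\delta})\qquad\text{as }r\to0.
\]
\item[(ii)] If $\lambda<\lambda_N^*$, then $\inf U^*_\lambda>\uu_\lambda>0$, the critical points of $U_\lambda^*$ form a sequence $0<R^1_\lambda<R^2_\lambda<\cdots\to\infty$, and $U^*_\lambda$ takes the value $\ou_\lambda$ exactly $i$ times in $(0,R^i_\lambda)$.
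\item[(iii)] Let $\lambda_n\to\lambda$ and $\gamma_n\to\infty$, and let $u_n$ solve \eqref{ode} with parameter $\lambda_n$ and with $u_n(0)=\gamma_n$, $u_n'(0)=0$. Then $u_n\to U_\lambda^*$ in $C^1_{loc}((0,\infty))$.
\end{itemize}
\end{thm}

In \cite{BCF}, the positivity of $U_\lambda^*$ is stated for all $\lambda>0$ and proved for $\lambda<\lambda_N^*$. We have placed it in (ii) because it fails for $\lambda>1/e$. When $N=3,4$, both positivity and oscillation fail even for $\lambda$ slightly below $1/e$, see Remark \ref{rem:range}.

By (ii), $U_\lambda^*$ solves \eqref{KS} when $R$ is one of the numbers $R_\lambda^i$. The main theorem, \cite[Theorem 1.3]{BCF}, says that the radius can be prescribed.

\begin{thm}\label{thm:main}
Let $N\geq3$, $R>0$ and $\tilde\lambda\in(0,\lambda_N^*)$, and set $i^*=\min\{i: R^i_{\tilde\lambda}>R\}$. For every $i\geq i^*$ there is $\lambda^i\in(0,\tilde\lambda)$ with $R^i_{\lambda^i}=R$. Thus $U^*_{\lambda^i}$ is a singular radial solution of \eqref{KS} with $\lambda=\lambda^i$, and
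\[
\sharp\{r\in(0,R): U^*_{\lambda^i}(r)=\ou_{\lambda^i}\}=i.
\]
\end{thm}

The interval in the last formula is misprinted as $(0,1)$ in \cite{BCF}. That paper also studies the Morse index of $U_\lambda^*$ and the shape of the branches, which we do not discuss.

Theorem \ref{thm:main} follows from the intermediate value theorem once $R^i_\lambda$ is known to be continuous in $\lambda$ and to tend to $0$ as $\lambda\to0$. In \cite{BCF}, continuity comes from a compactness argument. The limit \cite[Proposition 5.1]{BCF} is proved in eight steps, which determine the sign and size of a second correction to $U_\lambda^*$ by means of a Green function whose form depends on the sign of $N-10$. Casteras and F\"oldes \cite{CF} used the same scheme for power nonlinearities. For a general supercritical nonlinearity, Miyamoto and Naito \cite{MN1,MN2} proved the local existence of the radial singular solution, its uniqueness without any assumed blow-up rate, and the convergence of regular solutions. In those results the nonlinearity is fixed, so they do not address the limit $\lambda\to0$.

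The idea of the present proof is to write
\begin{equation}\label{scale}
U^*_\lambda(r)=\ou_\lambda+w_\eps\big(r/\sqrt\eps\,\big),\qquad \eps=1/\ou_\lambda .
\end{equation}
Since $\lambda e^{\ou_\lambda}=\ou_\lambda$, equation \eqref{ode} becomes
\begin{equation}\label{weq}
\Delta w_\eps+e^{w_\eps}=\eps w_\eps+1.
\end{equation}
The limit $\lambda\to0$ is now $\eps\to0$, and nothing degenerates there. The singular solution of \eqref{weq} still exists and oscillates for $\eps=0$, and its $i$-th critical point $s_i(\eps)$ is continuous up to $\eps=0$. Both properties of $R^i_\lambda$ can therefore be read off from
\begin{equation}\label{Ri}
R^i_\lambda=\sqrt\eps\,s_i(\eps).
\end{equation}
All the analysis near the origin reduces to one estimate for a damped oscillator, Lemma \ref{lem:lyap}.

Several ingredients are borrowed. The length $\ou_\lambda^{-1/2}$ appears in \cite{BCF} in an upper bound for the first crossing of $\ou_\lambda$. The Pohozaev computation that produces $\lambda_N^*$ is that of \cite[Lemma 2.5]{BCF}, and the blow-up of regular solutions at the origin is used in \cite{M,BCF}. The Emden--Fowler variables and the Pr\"ufer angle \cite{P} are classical. So is our Lyapunov function, which is the sum of the mechanical and Li\'enard energies, and so is the ``pullback'' construction of an entire solution by sending the initial time to $-\infty$. What we add is the use of \eqref{weq} up to $\eps=0$ and the reduction of the local theory to one lemma. The proofs assume only Gronwall's inequality and the basic theory of initial value problems.

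Section \ref{sec:con} constructs the singular solutions, Section \ref{sec:osc} shows that they oscillate, and Section \ref{sec:conv} treats regular solutions. These sections prove the three parts of Theorem \ref{thm:sing} in order. Theorem \ref{thm:main} is deduced in Section \ref{sec:main}.

\section{Construction of the singular solutions}\label{sec:con}

In this section we prove Theorem \ref{thm:sing}(i), together with continuous dependence on parameters. To cover \eqref{ode} and \eqref{weq} at once, we consider
\begin{equation}\label{fam}
\Delta w+e^w=\alpha w+\beta,\qquad p=(\alpha,\beta)\in\R^2 .
\end{equation}
Set $k=N-2\geq1$. The substitution
\begin{equation}\label{EF}
w(r)=y(t)-2t+\ln(2k),\qquad t=\ln r,
\end{equation}
transforms \eqref{fam} into
\begin{equation}\label{yeq}
\A(y)=g_p(t,y),
\end{equation}
where
\[
\A(y)=y''+ky'+2k(e^y-1),\qquad g_p(t,y)=e^{2t}\big(\alpha(y-2t+\ln(2k))+\beta\big).
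\]
We write $\|z\|_t=|z(t)|+|z'(t)|$.

\begin{lem}\label{lem:lyap}
Given $M,\sigma>0$, there are $C,\kappa>0$, depending only on $N,M,\sigma$, with the following property. Let $\tau<T\leq M$ and $0\leq\eta\leq M$, and let $z\in C^2([\tau,T])$ satisfy
\[
\|z\|_\tau\leq M,\qquad |\A(z)|\leq e^{\sigma t}(M|z|+\eta)\quad\text{on }[\tau,T].
\]
Then $\|z\|_t\leq C\big(e^{-\kappa(t-\tau)}\|z\|_\tau+\eta e^{\sigma t}\big)$ on $[\tau,T]$.
\end{lem}

\begin{proof}
Define the nonnegative functions
\[
H=(z')^2+(z'+kz)^2+8k(e^z-1-z),\qquad D=2k(z')^2+4k^2z(e^z-1).
\]
Both $|z'|$ and $|z'+kz|$ are at most $\sqrt H$, so $|z|$ and $|2z'+kz|$ are at most $2\sqrt H$. Differentiation gives
\begin{equation}\label{Hprime}
H'=-D+2(2z'+kz)\A(z)\leq -D+8Me^{\sigma t}H+4\eta e^{\sigma t}\sqrt H.
\end{equation}
In particular $H'\leq12Me^{\sigma t}(1+H)$. As $e^{\sigma t}$ is integrable on $(-\infty,M]$, Gronwall's inequality bounds $H$, and hence $|z|$, in terms of $N,M,\sigma$.

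For bounded $z$, both $e^z-1-z$ and $z(e^z-1)$ lie between positive multiples of $z^2$. Hence $H$ and $D$ are both comparable to $\|z\|_t^2$, and $D\geq3\kappa H$ for some $\kappa=\kappa(N,M,\sigma)>0$. By Young's inequality, \eqref{Hprime} now yields
\[
H'\leq(-2\kappa+8Me^{\sigma t})H+4\kappa^{-1}\eta^2e^{2\sigma t}.
\]
Using Gronwall's inequality again, we obtain $H(t)\leq C\big(e^{-2\kappa(t-\tau)}H(\tau)+\eta^2e^{2\sigma t}\big)$, which is the assertion.
\end{proof}

We apply the lemma first to a solution of \eqref{yeq}, and then to the difference of two solutions.

\begin{prop}\label{prop:Y}
For each $p\in\R^2$, equation \eqref{yeq} has a solution $Y_p$ on $\R$ such that the following hold.
\begin{itemize}
\item[(a)] For $M>0$ and $\sigma\in(0,2)$ there is $C_0$ such that $\|Y_p\|_t\leq C_0e^{\sigma t}$ whenever $|p|\leq M$ and $t\leq M$.
\item[(b)] Let $p_n\to p$ and $\tau_n\to-\infty$. If $y_n$ solves \eqref{yeq} with parameter $p_n$ near $\tau_n$, and $\sup_n\|y_n\|_{\tau_n}<\infty$, then $y_n$ extends to $[\tau_n,\infty)$ and $y_n\to Y_p$ in $C^1_{loc}(\R)$.
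\end{itemize}
\end{prop}

\begin{proof}
Fix $M>0$ and $\sigma\in(0,2)$. We consider parameters of norm at most $M$ and times $\tau\leq t\leq M$. All constants depend only on $N,M,\sigma$.

Let $y$ solve \eqref{yeq} with $\|y\|_\tau\leq M$. Since $(1+|t|)e^{2t}\leq Ce^{\sigma t}$, we have $|\A(y)|\leq Ce^{\sigma t}(|y|+1)$. Lemma \ref{lem:lyap}, with a larger constant in place of $M$, gives
\begin{equation}\label{one}
\|y\|_t\leq C_0\big(\|y\|_\tau+e^{\sigma t}\big)
\end{equation}
for as long as $y$ exists. Since $M$ is arbitrary, every solution is global forward in time.

Next, let $\tilde y$ be a solution with parameter $\tilde p$ such that $\|\tilde y\|_t\leq C_0e^{\sigma t}$ on $[\tau,M]$. The difference $z=y-\tilde y$ satisfies
\[
\A(z)=\alpha e^{2t}z+g_{p-\tilde p}(t,\tilde y)-2k(e^{\tilde y}-1)(e^z-1).
\]
By \eqref{one} we have $\|z\|_t\leq C$, so $|e^z-1|\leq C|z|$, while $|e^{\tilde y}-1|\leq Ce^{\sigma t}$. Therefore $|\A(z)|\leq Ce^{\sigma t}(|z|+|p-\tilde p|)$, and Lemma \ref{lem:lyap} gives
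\begin{equation}\label{two}
\|y-\tilde y\|_t\leq C\big(e^{-\kappa(t-\tau)}+|p-\tilde p|\big).
\end{equation}

Now let $y^{j}$ be the solution with parameter $p$ and zero Cauchy data at $t=-j$. By \eqref{one}, $\|y^j\|_t\leq C_0e^{\sigma t}$ on $[-j,M]$. By \eqref{two}, $\|y^j-y^l\|_t\leq Ce^{-\kappa(t+j)}$ on this interval for all $l>j$. Hence $y^j$ converges in $C^1_{loc}(\R)$ to a solution $Y_p$. The sequence does not depend on $M$ or $\sigma$, so (a) holds. For (b), take $M$ large and apply \eqref{two} to $y_n$ and $Y_p$ with $\tau=\tau_n$.
\end{proof}

Let $W_p$ be the solution of \eqref{fam} on $(0,\infty)$ that corresponds to $Y_p$ under \eqref{EF}. By (a), for each $\sigma\in(0,2)$ and locally uniformly in $p$,
\begin{equation}\label{asym}
|W_p(r)+2\ln r-\ln(2k)|+|rW_p'(r)+2|\leq C_0r^\sigma\qquad\text{for }0<r\leq1.
\end{equation}

\begin{cor}\label{cor:W}
The map $p\mapsto W_p$ is continuous from $\R^2$ to $C^1_{loc}((0,\infty))$, and $W_p$ is the only solution $w$ of \eqref{fam} for which $w+2\ln r$ is bounded near $r=0$.
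\end{cor}

\begin{proof}
Continuity is Proposition \ref{prop:Y}(b) with $y_n=Y_{p_n}$ and $\tau_n=-n$. If a solution $y$ of \eqref{yeq} is bounded near $-\infty$, the mean value theorem provides points $\tau_n\in(-n-1,-n)$ along which $y'$ is bounded too. Then (b), applied to the constant sequence $y_n=y$, shows that $y=Y_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing}(i)]
A function $u$ solves \eqref{ode} if and only if $u+\ln\lambda$ solves \eqref{fam} with $p=(1,-\ln\lambda)$. So $U^*_\lambda=W_{(1,-\ln\lambda)}-\ln\lambda$ has the required properties, by \eqref{asym} and Corollary \ref{cor:W}.
\end{proof}

\section{Positivity and oscillation of the singular solutions}\label{sec:osc}

Here we prove Theorem \ref{thm:sing}(ii) and the continuity of the rescaled critical points. The first step is to keep $U_\lambda^*$ away from the lower equilibrium.

\begin{lem}\label{lem:poho}
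If $0<\lambda<\lambda_N^*$, then $\inf U_\lambda^*>\uu_\lambda$.
\end{lem}

\begin{proof}
Put $a=\uu_\lambda\in(0,1)$ and $v=U^*_\lambda-a$. Then $\Delta v+F'(v)=0$, where $F(x)=a(e^x-1-x)-x^2/2$. The energy and the Pohozaev function,
\[
E=(v')^2+2F(v),\qquad P=r^NE+kr^{N-1}vv',
\]
satisfy
\[
E'=-\frac{2(N-1)}{r}(v')^2,\qquad P'=r^{N-1}Q(v),\qquad\text{where } Q(x)=2NF(x)-kxF'(x).
\]

We claim that $Q<0$ on $(0,\infty)$. Since $Q(0)=Q'(0)=0$, it is enough to check that $Q''(x)=ae^x(4-kx)-4$ is negative for $x\geq0$. For $k\geq4$ this follows from $e^x(1-x)\leq1$ and $a<1$. For $k=1,2,3$, the maximum of $e^x(4-kx)$ is $ke^{4/k-1}$, so we need $a<\frac4ke^{1-4/k}$. These three bounds exceed $0.199$, $0.73$ and $0.9$ respectively, and at the latter points $xe^{-x}$ exceeds $0.16$, $0.35$ and $0.36$. As $ae^{-a}=\lambda<\lambda_N^*$ and $xe^{-x}$ increases on $(0,1)$, the claim follows.

By \eqref{asym}, $v\to\infty$ and $P=O(r^k|\ln r|)\to0$ as $r\to0$. Hence $P$ is negative and decreasing as long as $v>0$. At a first zero of $v$ we would have $P=r^N(v')^2\geq0$. Therefore $v>0$ on $(0,\infty)$, and $P\leq-c<0$ on $[1,\infty)$.

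Suppose that $\inf v=0$, so that $v(r_n)\to0$ for some $r_n\to\infty$. Since $E$ is nonincreasing and $E(r_n)\geq2F(v(r_n))\to0$, we have $E\geq0$ everywhere. Consequently $kr^{N-1}vv'\leq-c$ for $r\geq1$. Thus $v$ decreases to $0$ on $[1,\infty)$, and integration over $(r,\infty)$ gives $v(r)^2\geq2ck^{-2}r^{-k}$. But $E\geq0$ also gives $(v')^2\geq-2F(v)=(1-a+o(1))v^2$ as $r\to\infty$, so $v$ decays exponentially. This is a contradiction.
\end{proof}

The map $\lambda\mapsto\eps=1/\ou_\lambda$, whose inverse is $\lambda=\eps^{-1}e^{-1/\eps}$, is an increasing homeomorphism of $(0,\lambda_N^*)$ onto an interval $(0,\eps^*)\subset(0,1)$. The function $w_\eps$ defined by \eqref{scale} solves \eqref{weq}, and $w_\eps(s)+2\ln s$ is bounded near $0$. By Corollary \ref{cor:W},
\[
w_\eps=W_{(\eps,1)}.
\]
We use this formula to define $w_0$ as well.

\begin{prop}\label{prop:osc}
For $\eps\in[0,\eps^*)$, the critical points of $w_\eps$ form a sequence $0<s_1(\eps)<s_2(\eps)<\cdots\to\infty$, and $w_\eps$ has exactly $i$ zeros in $(0,s_i(\eps))$. Each $s_i$ is continuous on $[0,\eps^*)$.
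\end{prop}

\begin{proof}
Write \eqref{weq} as
\[
\Delta w_\eps+q_\eps(w_\eps)w_\eps=0,\qquad q_\eps(x)=\frac{e^x-1}{x}-\eps=\int_0^1e^{\xi x}\,d\xi-\eps .
\]
The function $q_\eps$ is strictly increasing. We first check that $c_\eps:=\inf_{s>0}q_\eps(w_\eps(s))$ is positive. If $\eps>0$, then $q_\eps$ vanishes at the nonzero constant solution $\uu_\lambda-\ou_\lambda$ of \eqref{weq}, and $\inf w_\eps>\uu_\lambda-\ou_\lambda$ by Lemma \ref{lem:poho}. If $\eps=0$, then $q_0>0$ on $\R$. Moreover $w_0$ is bounded below, because it tends to $+\infty$ at the origin and its energy $(w_0')^2+2(e^{w_0}-w_0)$ is nonincreasing. In both cases $c_\eps>0$.

By \eqref{asym} there is $s_*>0$ such that $w_\eps>0>w_\eps'$ on $(0,s_*]$ for all $\eps\in[0,\eps^*)$. Since $0$ solves \eqref{weq}, $w_\eps$ and $w_\eps'$ have no common zero. We may therefore write
\[
w_\eps=\rho\cos\theta,\qquad w_\eps'=-\rho\sin\theta,\qquad\rho>0,
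\]
with $\theta\in(0,\pi/2)$ for $s\leq s_*$ and, by Corollary \ref{cor:W}, with $\theta$ jointly continuous in $(s,\eps)$. The equation gives
\[
\partial_s\theta=\sin^2\theta+q_\eps(w_\eps)\cos^2\theta-\frac{N-1}{s}\sin\theta\cos\theta .
\]
Hence $\partial_s\theta\geq\min\{1,c_\eps\}-\frac{N-1}{2s}$, and $\theta\to\infty$ as $s\to\infty$. Also, $\partial_s\theta>0$ whenever $\theta$ is a multiple of $\pi/2$. It follows that $\theta$ stays positive and meets each positive multiple of $\pi/2$ exactly once, crossing it upwards. The critical points of $w_\eps$ are thus the points $s_i(\eps)$ where $\theta=i\pi$, $i\geq1$. The zeros that precede $s_i(\eps)$ are the $i$ points where $\theta=\pi/2,\dots,(i-\frac12)\pi$.

Finally, for $0<b<b'$, the condition $b<s_i(\eps)<b'$ is equivalent to $\theta(b,\eps)<i\pi<\theta(b',\eps)$. This is an open condition on $\eps$, so $s_i$ is continuous.
\end{proof}

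In view of \eqref{scale}, Lemma \ref{lem:poho} and Proposition \ref{prop:osc} prove Theorem \ref{thm:sing}(ii) and formula \eqref{Ri}.

\begin{rmq}\label{rem:range}
Some restriction on $\lambda$ is needed for positivity. If $\lambda>1/e$, then $-\Delta U_\lambda^*\geq1+\ln\lambda>0$, and two integrations show that $U^*_\lambda\to-\infty$ as $r\to\infty$.

It is suggested in \cite{BCF} that $\lambda_N^*$ could be replaced by $1/e$ in all dimensions. This is not possible for $N=3,4$. Indeed, $v=U^*_{1/e}-1$ solves $-\Delta v=e^v-1-v$, so $m=-r^{N-1}v'$ is nondecreasing, and it is positive by \eqref{asym}. If $v$ were positive everywhere, we would have $v(r)\geq m(r)r^{-k}/k$ and $m'\geq r^{N-1}v^2/2$. Hence $-(1/m)'\geq r^{3-N}/(2k^2)$, which is not integrable at infinity, contradicting $m>0$. So the strictly decreasing function $v$ becomes negative. Then $-\Delta v$ is eventually bounded below by a positive constant, and $v\to-\infty$. By Corollary \ref{cor:W}, for $\lambda$ near $1/e$ there is a point where $U^*_\lambda$ and its derivative are both negative. Since $\Delta U_\lambda^*<0$ wherever $U_\lambda^*<0$, both remain negative from that point on.
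\end{rmq}

\section{Convergence of the regular solutions}\label{sec:conv}

To complete the proof of Theorem \ref{thm:sing}, it remains to check that regular solutions satisfy the hypothesis of Proposition \ref{prop:Y}(b).

\begin{proof}[Proof of Theorem \ref{thm:sing}(iii)]
Define $\tau_n\to-\infty$ by $e^{-2\tau_n}=\lambda_ne^{\gamma_n}$, and set $\hat u_n(s)=u_n(e^{\tau_n}s)-\gamma_n$. Then
\[
\Delta\hat u_n=-e^{\hat u_n}+\lambda_n^{-1}e^{-\gamma_n}(\hat u_n+\gamma_n),\qquad \hat u_n(0)=\hat u_n'(0)=0.
\]
For large $n$, the right-hand side has modulus at most $3$ as long as $|\hat u_n|\leq1$. Integration then gives $|\hat u_n'|\leq3s/N\leq s$ and $|\hat u_n|\leq s^2/2$, so $\hat u_n$ exists and obeys these bounds on all of $[0,1]$.

Let $y_n$ correspond to $u_n+\ln\lambda_n$ under \eqref{EF}. It solves \eqref{yeq} with $p_n=(1,-\ln\lambda_n)$, and
\[
y_n(\tau_n)=\hat u_n(1)-\ln(2k),\qquad y_n'(\tau_n)=\hat u_n'(1)+2
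\]
are bounded. By Proposition \ref{prop:Y}(b), $y_n\to Y_{(1,-\ln\lambda)}$ in $C^1_{loc}(\R)$. Hence $u_n\to U^*_\lambda$ in $C^1_{loc}((0,\infty))$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $i\geq i^*$ and $\tilde\eps=1/\ou_{\tilde\lambda}$. By Proposition \ref{prop:osc}, the function $\eps\mapsto\sqrt\eps\,s_i(\eps)$ is continuous on $[0,\tilde\eps]$ and vanishes at $0$. By \eqref{Ri}, its value at $\tilde\eps$ is $R^i_{\tilde\lambda}\geq R^{i^*}_{\tilde\lambda}>R$. It therefore equals $R$ at some $\eps\in(0,\tilde\eps)$, and $\lambda^i=\eps^{-1}e^{-1/\eps}\in(0,\tilde\lambda)$ satisfies $R^i_{\lambda^i}=R$. The positivity of $U^*_{\lambda^i}$ and the number of crossings are given by Theorem \ref{thm:sing}(ii).
\end{proof}

\begin{rmq}
The argument also gives the rate at which $R^i_\lambda$ tends to zero. Since $\ou_\lambda-\ln\ou_\lambda=|\ln\lambda|$, formula \eqref{Ri} implies
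\[
\lim_{\lambda\to0}\sqrt{|\ln\lambda|}\;R^i_\lambda=s_i(0)\in(0,\infty),
\]
where $s_i(0)$ is the $i$-th critical point of the singular solution $w_0$ of $\Delta w+e^w=1$.
\end{rmq}

\begin{thebibliography}{10}

\bibitem{BCF} D. Bonheure, J.-B. Casteras and J. F\"oldes, \emph{Singular radial solutions for the Keller--Segel equation in high dimension}, J. Math. Pures Appl. \textbf{134} (2020), 204--254. Statements and numbering are quoted from arXiv:1808.06990.

\bibitem{BCN} D. Bonheure, J.-B. Casteras and B. Noris, \emph{Multiple positive solutions of the stationary Keller--Segel system}, Calc. Var. Partial Differential Equations \textbf{56} (2017); arXiv:1603.07374.

\bibitem{CF} J.-B. Casteras and J. F\"oldes, \emph{Singular radial solutions for the Lin--Ni--Takagi equation}, Calc. Var. Partial Differential Equations \textbf{59} (2020); arXiv:2002.07887.

\bibitem{JL} D. D. Joseph and T. S. Lundgren, \emph{Quasilinear Dirichlet problems driven by positive sources}, Arch. Rational Mech. Anal. \textbf{49} (1973), 241--269.

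\bibitem{KS} E. F. Keller and L. A. Segel, \emph{Initiation of slime mold aggregation viewed as an instability}, J. Theoret. Biol. \textbf{26} (1970), 399--415.

\bibitem{MP} F. Merle and L. A. Peletier, \emph{Positive solutions of elliptic equations involving supercritical growth}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{118} (1991), 49--62.

\bibitem{M} Y. Miyamoto, \emph{Structure of the positive radial solutions for the supercritical Neumann problem $\varepsilon^2\Delta u-u+u^p=0$ in a ball}, J. Math. Sci. Univ. Tokyo \textbf{22} (2015), 685--739.

\bibitem{MN1} Y. Miyamoto and Y. Naito, \emph{Fundamental properties and asymptotic shapes of the singular and classical radial solutions for supercritical semilinear elliptic equations}, NoDEA Nonlinear Differential Equations Appl. \textbf{27} (2020), Paper No. 52.

\bibitem{MN2} Y. Miyamoto and Y. Naito, \emph{Singular solutions for semilinear elliptic equations with general supercritical growth}, Ann. Mat. Pura Appl. \textbf{202} (2023), 341--366.

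\bibitem{P} H. Pr\"ufer, \emph{Neue Herleitung der Sturm--Liouvilleschen Reihenentwicklung stetiger Funktionen}, Math. Ann. \textbf{95} (1926), 499--518.

\end{thebibliography}

\end{document}
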